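\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{array,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
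\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sm}{\operatorname{Sm}}
\newcommand{\bSm}{\overline{\operatorname{Sm}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title[Universality for smooth minimal models]{Universality for smooth minimal models and their flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The relative nef cones of the smooth minimal models of a variety of general type cover a part of the movable cone. We prove that, in every dimension at least four, the interior of this part can have the homotopy type of any finite simplicial complex. We also show that no bound on the relative Picard number of the allowed modifications suffices to connect smooth minimal fourfolds. Finally, in every odd dimension at least five, we construct nonisomorphic birational Calabi--Yau manifolds of Picard number two that have no flop to a smooth projective variety.
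\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $Z$ be the canonical model of a variety of general type. It has finitely many minimal models $X\to Z$. They are isomorphic in codimension one, so they share the vector space
\[
V(Z):=N^1(X/Z)_{\R}.
\]
Their relative nef cones subdivide a convex cone in $V(Z)$, and crossing a wall is an elementary flop \cite{BCHM,Kawamata}. We put
\[
\bSm(Z):=\bigcup_{X\text{ smooth}}\Nef(X/Z)
\]
and write $\Sm(Z)$ for its interior. Paths in $\Sm(Z)$ correspond to sequences of elementary flops through smooth projective varieties.

For threefolds, either all minimal models are smooth or none is \cite{Kollar}. Hence $\Sm(Z)$ is convex or empty. Fujino and Sato \cite{FS} recently found a fourfold for which $\Sm(Z)$ is disconnected. Their example raises three questions. What can $\Sm(Z)$ look like? Is connectedness restored if modifications of bounded relative Picard number are allowed? Does the failure occur for Calabi--Yau manifolds?

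Our main theorem says that the homotopy type of $\Sm(Z)$ is subject to no restriction beyond finiteness.

\begin{theorem}\label{thm:universal}
Let $K$ be a nonempty finite simplicial complex and let $n\geq4$. There is a projective $n$-fold $Z$ with Gorenstein terminal singularities and ample canonical divisor such that:
\begin{enumerate}
\item both $\Sm(Z)$ and $\bSm(Z)\setminus\{0\}$ are homotopy equivalent to $K$;
\item smooth minimal models belonging to the same component of $\Sm(Z)$ are connected by elementary flops through smooth projective varieties, while those belonging to different components are not connected through smooth projective varieties by flops of any relative Picard number;
\item distinct minimal models of $Z$ are nonisomorphic as abstract varieties, and each of their singular points is of type $(\C^4/\{\pm1\})\times\C^{n-4}$.
\end{enumerate}
\end{theorem}

In particular, every finitely presented group is the fundamental group of $\Sm(Z)$ for some fourfold $Z$. This group records closed chains of smooth flops (see Remark~\ref{rem:loops}).

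The same construction answers the second question in the negative.

\begin{theorem}\label{thm:isolated}
Let $k\geq2$, $r\geq2$ and $n\geq4$. There is an $n$-dimensional canonical model $Z$ with exactly $k$ smooth minimal models $X_1,\ldots,X_k$. They are pairwise nonisomorphic and satisfy $\rho(X_i/Z)=r$. If $i\neq j$ and
\[
X_i\longrightarrow P\longleftarrow X_j
\]
are $K$-trivial birational morphisms to a normal projective variety, then $P\simeq Z$. Thus no two of the $X_i$ can be joined through smooth projective varieties by $K$-trivial modifications of relative Picard number less than $r$.
\end{theorem}

The third question requires a different construction.

\begin{theorem}\label{thm:cy}
For every odd $n\geq5$, there are nonisomorphic birational Calabi--Yau $n$-folds $X$ and $X'$ of Picard number two with the following properties. They are the only smooth minimal models in their birational class, and neither of them has a flop to a smooth projective variety.
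\end{theorem}

Picard number two is the smallest possible, since a Calabi--Yau manifold of Picard number one has no other minimal model.

Let us explain the proof of Theorem~\ref{thm:universal}. We use many copies of one toric fourfold singularity. Its class group has rank two. In suitable coordinates $(a,b)$, the small modification given by a general class is smooth exactly when
\begin{equation}\label{eq:clause}
a>0\quad\text{or}\quad b>0.
\end{equation}
We place these singularities on a projective variety in such a way that their local divisor classes satisfy prescribed linear relations and no others. Then $\Sm(Z)$ is the solution set of a prescribed finite system of conditions \eqref{eq:clause}, in which $a$ and $b$ are linear forms. With auxiliary variables, such systems encode every finite complex.

\subsection*{Historical background}
Matsuki showed that a flop of a smooth fourfold can be singular \cite{Matsuki}. For holomorphic symplectic varieties, on the other hand, flops preserve smoothness \cite{Namikawa}. The toric connectedness problem was posed in \cite{Fujino2004}. It was answered negatively in \cite{FS}, where double covers then give minimal fourfolds of general type and Picard number nine that are not connected by smooth elementary flops. That paper is the closest earlier work. The problem matters because comparison theorems are often proved for particular smooth flops (see, for example, \cite{LLW,RZ}).

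Our local singularity is the six-ray configuration of \cite[Example~25]{Fujino2004} and \cite[Section~4.1]{FS}. We also take from \cite{FS} the idea of passing to a cover in order to make the canonical divisor positive. Our control of divisor classes adapts the method of general projections of Parameswaran and van Straten \cite{PvS}; see also \cite{BN}. Theorem~\ref{thm:universal} is in the spirit of the universality results of \cite{Vakil}.

\subsection*{Conventions}
All varieties are complex. A minimal model is projective, $\Q$-factorial and terminal, with nef canonical divisor. Minimal models of $Z$ are considered up to isomorphism over $Z$, unless we speak of abstract varieties. A \emph{flop} is a diagram $X\to P\leftarrow X^+$ of nontrivial small $K$-trivial birational morphisms of normal projective varieties, such that some divisor is anti-ample on $X$ over $P$ and ample on $X^+$ over $P$. It is \emph{elementary} if both relative Picard numbers are one. A \emph{Calabi--Yau $n$-fold} is a simply connected smooth projective variety with trivial canonical bundle and $h^{p,0}=0$ for $0<p<n$. Our reference for toric geometry is \cite{CLS}.

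\subsection*{Scope}
No proof depends on a computer calculation. All intermediate varieties are required to be projective, as in \cite[Theorem~1.3]{FS}, and our arguments use this requirement. We do not obtain a Calabi--Yau example of dimension four, or a Calabi--Yau version of Theorem~\ref{thm:universal}. Our results restrict factorizations; they do not decide whether birational smooth minimal models are derived equivalent.

\subsection*{Organization}
Section~\ref{sec:local} describes the local toric model. Section~\ref{sec:classes} imposes relations among local divisor classes. In Section~\ref{sec:global}, we attach a canonical model to a system of conditions \eqref{eq:clause}. Section~\ref{sec:systems} chooses the systems. In Section~\ref{sec:marking}, we control automorphisms and prove Theorems~\ref{thm:universal} and~\ref{thm:isolated}. Section~\ref{sec:cy}, which can be read independently, proves Theorem~\ref{thm:cy}.

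\section{The local toric model}\label{sec:local}
In this section, we list the small modifications of the six-ray cone. We then put its singular locus inside a fiber over an isolated singularity.

\subsection{The five chambers}
Let $\sigma\subset\R^4$ be the cone generated by
\[
\begin{array}{lll}
v_1=(0,0,0,1),&v_2=(1,1,0,1),&v_3=(1,0,0,1),\\
v_4=(0,1,0,1),&v_5=(0,0,1,1),&v_6=(1,1,1,1).
\end{array}
\]
In coordinates $(x,y,z,t)$, its facet inequalities are
\begin{equation}\label{eq:facets}
z\geq0,\qquad x,\ y,\ t-x,\ t-y,\ t-x+y-z,\ t+x-y-z\geq0.
\end{equation}
The facet $z=0$ is the cone $\kappa=\langle v_1,v_2,v_3,v_4\rangle$ over a unit square. The other six facets are nonsingular.

Let $D_i$ be the invariant divisor corresponding to $v_i$. The map
\[
\sum d_iD_i\longmapsto
(a,b)=(d_3+d_4+d_5-2d_1-d_6,\ d_3+d_4+d_6-2d_2-d_5)
\]
identifies $\Cl(U_\sigma)$ with $\{(a,b)\in\Z^2\mid a\equiv b \bmod 2\}$. We have
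\[
\begin{gathered}
[D_1]=(-2,0),\quad [D_2]=(0,-2),\quad [D_3]=[D_4]=(1,1),\\
[D_5]=(1,-1),\quad [D_6]=(-1,1).
\end{gathered}
\]
Let $\Phi$ be the complete fan in $\R^2$ with these five rays.

\begin{lemma}\label{lem:chambers}
The two-dimensional cones of $\Phi$ are the relative nef cones of the projective small $\Q$-factorializations of $U_\sigma$. The model corresponding to the quadrant $\{a\leq0,\ b\leq0\}$ has one singular point, of type $\C^4/\{\pm1\}$. The other four models are smooth.
\end{lemma}

\begin{proof}
The fan $\Phi$ is the secondary fan \cite[Chapters~14 and~15]{CLS}. For a two-dimensional cone $c\in\Phi$, the maximal cones of the corresponding model are
\[
\langle v_i\mid i\neq k,l\rangle,\qquad\text{where } c\subset\langle[D_k],[D_l]\rangle.
\]
The multiplicity of such a cone is $\frac12|\det([D_k],[D_l])|$. Writing only the indices of the generators, we get the following table.
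\[
\begin{array}{|l|l|}\hline
\text{Rays of }c&\text{Maximal cones}\\\hline
(-1,0),\ (0,-1)&3456,\ 2346,\ 1345\\
(0,-1),\ (1,-1)&1346,\ 2346,\ 1456,\ 1356\\
(1,-1),\ (1,1)&1246,\ 1236,\ 1456,\ 1356\\
(1,1),\ (-1,1)&1245,\ 1235,\ 2456,\ 2356\\
(-1,1),\ (-1,0)&2345,\ 1345,\ 2456,\ 2356\\\hline
\end{array}
\]
Only $3456$ has multiplicity greater than one. Its multiplicity is two, and
\[
\tfrac12(v_3+v_4+v_5+v_6)=(1,1,1,2)
\]
is a lattice point. This gives the type of the singularity.
\end{proof}

\subsection{Completing the singular curve}\label{subsec:completing}
The face $\kappa$ gives a curve of singular points on $U_\sigma$. To complete this curve, put
\[
v_7=(1,1,-1,2),\qquad \sigma'=\kappa+\R_{\geq0}v_7,\qquad
\sigma^\flat=\sigma+\R_{\geq0}v_7.
\]
The vector $v_7$ violates the first inequality in \eqref{eq:facets} and satisfies the others strictly. Hence $\sigma^\flat=\sigma\cup\sigma'$. The facets of $\sigma^\flat$ are the six nonsingular facets of $\sigma$ and the four cones spanned by $v_7$ and a facet of $\kappa$. The latter are nonsingular because $z(v_7)=-1$. So
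\[
U:=U_{\sigma^\flat}
\]
has an isolated singularity at its fixed point $0$.

Let $Y_0$ be the toric variety with maximal cones $\sigma$ and $\sigma'$. The chart $U_{\sigma'}$ is the product of a threefold node and a line. The following facts are read off from the fan.
\begin{enumerate}
\item The morphism $Y_0\to U$ is small. Its fiber over $0$ is the complete curve $V(\kappa)=\Sing Y_0$.
\item The divisors $K_{Y_0}$ and $D_7$ are Cartier, and $D_7$ is ample over $U$.
\item The restriction $\Cl(U)=\Cl(Y_0)\to\Cl(U_\sigma)$ is surjective. Its kernel is $\Z[D_7]=\Pic(Y_0)$.
\end{enumerate}
Suppose that the class of a divisor $D$ on $Y_0$ restricts to an interior point of a two-dimensional cone $c\in\Phi$. Then $\Proj_{Y_0}\bigoplus_{l\geq0}\cO(lD)$ depends only on $c$. Over $U_\sigma$ it is the model in Lemma~\ref{lem:chambers}. Over $U_{\sigma'}$ it is the product of a line and a small resolution of the node, and so it is smooth there.

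\section{Relations among local divisor classes}\label{sec:classes}
In this section, we remove unwanted divisor classes from a projective variety without changing finitely many completed local rings.

\begin{proposition}\label{prop:classes}
Let $Z_0$ be a normal projective variety of dimension $n\geq3$, and let $z_1,\ldots,z_m$ be distinct closed points. Let $G\subset\Cl(Z_0)$ be a finitely generated subgroup containing $K_{Z_0}$. Then there are a normal projective variety $Z_1$, distinct points $z'_j\in Z_1$, and isomorphisms $\hO_{Z_1,z'_j}\simeq\hO_{Z_0,z_j}$, such that $\Cl(Z_1)$ and $G$ have the same image in
\[
\bigoplus_{j=1}^m\Cl(\hO_{Z_0,z_j}).
\]
\end{proposition}

We use the following Lefschetz theorem here and in later sections.

\begin{theorem}[{\cite[Theorem~1]{RS}}]\label{thm:RS}
Let $M$ be a normal projective variety of dimension at least four. Let $M'$ be a general member of a base point free linear system of ample Cartier divisors on $M$. Then the restriction $\Cl(M)\to\Cl(M')$ is an isomorphism.
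\end{theorem}

\subsection{A general projection}
Let $H$ be three times a very ample divisor on $Z_0$. For a Weil divisor $E$ and $l\gg0$, a general member of $|E+lH|$ is prime. So we may choose distinct prime divisors $E_1,\ldots,E_k$ which, together with $H$, generate $G+\Z H$.

\begin{lemma}\label{lem:projection}
Let $\nu\colon Z_0\to\PP^{n+1}$ be given by $n+2$ general sections of $H$. Then $\nu$ is finite and birational onto a hypersurface $A$. The singular locus of $A$ has exactly one component $\Sigma$ of dimension $n-1$. At a general point of $\Sigma$, the hypersurface has two smooth transverse branches. Exactly one prime divisor of $Z_0$ lies over $\Sigma$, and it is none of the $E_i$.
\end{lemma}

\begin{proof}
Put $L=\cO(H)$. The sections have no common zero and $L$ is ample, so $\nu$ is finite. The triples $(x,y,\lambda)$, with $x\neq y$ in $Z_0$ and $\lambda$ an isomorphism of the fibers $L_x\to L_y$, form an irreducible variety $\mathcal P$ of dimension $2n+1$. Evaluations at any four distinct points are linearly independent on $H^0(L)$. Hence the functionals $s\mapsto s(y)-\lambda s(x)$ define a quasi-finite morphism from $\mathcal P$ to a projective space.

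Our sections cut out the inverse image $\mathcal D\subset\mathcal P$ of a general linear subspace of codimension $n+2$. Its points are the pairs identified by $\nu$. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jouanolou}, $\mathcal D$ is irreducible of dimension $n-1$ and is cut out transversally at its general point. Both projections $\mathcal D\to Z_0$ are quasi-finite. Their common image is dense in a prime divisor $\Gamma$.

We next count dimensions. The triples with $x$ or $y$ in $\Sing Z_0\cup\bigcup E_i$ form a set of dimension at most $2n$, which meets $\mathcal D$ in dimension at most $n-2$. The triples of distinct points with a common image form a set of dimension at most $(3n+2)-2(n+2)=n-2$. On the smooth locus, $\nu$ fails to be an immersion where a general $(n+1)\times(n+2)$ matrix of jets drops rank, and this happens in codimension at least two.

Thus $\Gamma\neq E_i$, and a general point of $\Sigma=\nu(\Gamma)$ has exactly two preimages. At both of them, $Z_0$ is smooth and $\nu$ is an immersion. Transversality of $\mathcal D$ says that the two tangent hyperplanes are distinct. Finally, let $x\notin\Gamma$ be a smooth point at which $\nu$ is an immersion. Then $x$ is alone in its fiber, so $Z_0\to A$ is an isomorphism over a neighborhood of $\nu(x)$.
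\end{proof}

\subsection{Perturbing the equation}
The next lemma is a standard form of Tougeron's implicit function theorem \cite{Tougeron}.

\begin{lemma}\label{lem:tougeron}
Let $\fm$ be the maximal ideal of $\C[[x_0,\ldots,x_n]]$ and let $\fa\subset\fm^2$ be an ideal. Let $f$ be a power series with partial derivatives $f_i$, and let $g\in\fa\cdot(f_0,\ldots,f_n)^2$. Then there is an automorphism $\varphi$, congruent to the identity modulo $\fa$, such that $\varphi(f)=f+g$.
\end{lemma}

\begin{proof}
Write $g=\sum g_{ik}f_if_k$ with $g_{ik}\in\fa$, and put $\varphi(x_i)=x_i+\sum_kt_{ik}f_k$. By Taylor's formula, it suffices to solve equations of the form
\[
t_{ik}+\sum_{p,q}t_{pi}t_{qk}h_{pq}(x,t)=g_{ik},
\]
where the $h_{pq}$ are power series. Successive approximation gives a solution with $t_{ik}\in\fa$. Since $\fa\subset\fm^2$, the map $\varphi$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
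Take $\nu$ as in Lemma~\ref{lem:projection}, with the points $p_j=\nu(z_j)$ distinct. Let $F$ be the equation of $A$ and put $B_i=\nu(E_i)$. The hypersurface $A$ is smooth at the generic point of each $B_i$. Let $J\subset\cO_{\PP^{n+1}}$ be the ideal of the singular scheme of $A$, and put
\[
I=(J\cdot I_{B_1}\cdots I_{B_k}\cdot\fm_{p_1}\cdots\fm_{p_m})^3.
\]
For $e\gg0$, consider the forms of degree $e$ of the shape
\[
F'=FQ+g,\qquad g\in H^0(\PP^{n+1},I(e)).
\]
They generate the ideal $\mathfrak b=(F)+I$, whose zero set is $\Sing A\cup\bigcup B_i\cup\{p_1,\ldots,p_m\}$. Let $A'$ be the hypersurface defined by a general $F'$, and let $Z_1$ be its normalization.

\smallskip
\noindent\emph{The divisors over the base locus.}
The form $Q$ does not vanish at the $p_j$ or at the generic points of $\Sigma$ and the $B_i$. Hence $A'$ is smooth at the generic point of $B_i$. So exactly one prime divisor $E'_i\subset Z_1$ lies over $B_i$.

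At the generic point $\eta$ of $\Sigma$, the local ring of $\PP^{n+1}$ is regular of dimension two. There $F$ has order two and a nondegenerate initial quadratic form. Such a double point is normalized by one blow-up, and the points over $\eta$ correspond to the irreducible factors of this form. By Lemma~\ref{lem:projection}, the form is irreducible. Since $g\in I_\Sigma^3$, the initial form of $F'$ is the same up to a unit. Therefore exactly one prime divisor $\Gamma'\subset Z_1$ lies over $\Sigma$.

By Bertini's theorem, $A'$ is smooth outside the base locus. Thus $\Gamma'$ is the conductor divisor. If $H'$ is the hyperplane class on $Z_1$, adjunction gives
\begin{equation}\label{eq:conductor}
K_{Z_1}+\Gamma'\sim(e-n-2)H'.
\end{equation}

\smallskip
\noindent\emph{Generators of the class group.}
Let $M$ be the normalized blow-up of $\mathfrak b$. For $e\gg0$, our forms give a base point free linear system of ample divisors on $M$. Its general member $M'$ is normal and irreducible, and it maps birationally onto $Z_1$. The group $\Cl(M)$ is generated by the hyperplane class and by divisors over the base locus. By Theorem~\ref{thm:RS}, the same holds for $\Cl(M')$, and hence for $\Cl(Z_1)$. By \eqref{eq:conductor}, it follows that
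\[
\Cl(Z_1)=\langle H',K_{Z_1},E'_1,\ldots,E'_k\rangle.
\]

\smallskip
\noindent\emph{The completed local rings.}
Let $f$ be a local equation of $A$ at $p_j$, and put $\fa=\fm_{p_j}^2\prod I_{B_i}$. The ideal $J$ is generated by $f$ and its partial derivatives $f_i$, and $I\subset\fa J^2$. Therefore $A'$ has a local equation $f+g'$ with $g'\in\fa\cdot(f_0,\ldots,f_n)^2$. Lemma~\ref{lem:tougeron} gives an isomorphism $\hO_{A,p_j}\simeq\hO_{A',p_j}$ that preserves the ideal of every $B_i$.

Normalization commutes with completion for these rings. So we obtain $\hO_{Z_0,z_j}\simeq\hO_{Z_1,z'_j}$ for a point $z'_j$ over $p_j$. The divisors $E_i$ and $E'_i$ are the divisorial parts of the extensions of $I_{B_i}$, so they correspond. The canonical classes correspond because the canonical module is intrinsic. Finally, $H$ and $H'$ have trivial local classes. The two images in the statement therefore have the same generators.
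\end{proof}

\section{Canonical models with prescribed chambers}\label{sec:global}
We now combine the two preceding sections.

\begin{definition}\label{def:system}
A \emph{system} consists of a nonzero finite-dimensional real vector space $V$ with a rational structure, and rational linear maps
\[
p_j=(a_j,b_j)\colon V\longrightarrow\R^2\qquad(1\leq j\leq m)
\]
with $\bigcap_j\ker p_j=0$. We require that, for each $j$, either $a_j$ and $b_j$ are linearly independent or $b_j=2a_j\neq0$. The \emph{chambers} of the system are the maximal cones of the common refinement of the decompositions $p_j^{-1}(\Phi)$. Its \emph{solution set} is
\[
\Omega=\{\xi\in V\mid\text{for every $j$, $a_j(\xi)>0$ or $b_j(\xi)>0$}\}.
\]
\end{definition}

The requirement on $(a_j,b_j)$ ensures that $p_j$ maps the interior of each chamber into the interior of a two-dimensional cone of $\Phi$. Note that the pair $(\ell,2\ell)$ imposes the single inequality $\ell>0$.

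\begin{proposition}\label{prop:realization}
For every system and every $n\geq4$, there are a Gorenstein terminal projective $n$-fold $Z$ with $K_Z$ ample and an identification $V(Z)=V$ such that:
\begin{enumerate}
\item the relative nef cones of the minimal models of $Z$ are the chambers;
\item the model of a chamber $C$ is singular if and only if $p_j(C)\subset\{a\leq0,\ b\leq0\}$ for some $j$, and its singular points are of type $(\C^4/\{\pm1\})\times\C^{n-4}$;
\item $\Sm(Z)=\Omega$ and $\bSm(Z)=\overline\Omega$;
\item $\Sing Z$ has exactly $m$ connected components $\Lambda_1,\ldots,\Lambda_m$, and a Weil divisor on $Z$ is $\Q$-Cartier near $\Lambda_j$ if and only if its class lies in $\ker p_j$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{A fourfold with the required local classes}
Let $\overline U$ be a projective toric compactification of $U$. Let $Z_0\subset\overline U^{\,m}$ be a general four-dimensional complete intersection of very ample divisors. It is a normal variety. For each $j$, it meets transversally the locus where the $j$th coordinate is $0$ and the others lie in the torus. Choose a point $z_j$ of this intersection.

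The $j$th projection $Z_0\to\overline U$ is \'etale at $z_j$. Thus $\hO_{Z_0,z_j}\simeq R:=\hO_{U,0}$. The pullback of an invariant divisor by this projection misses $z_i$ for $i\neq j$. Hence every element of the subgroup
\[
\Cl(U)^{\oplus m}\subset\Cl(R)^{\oplus m}
\]
comes from $\Cl(Z_0)$.

Choose a full lattice $V_{\Z}$ of rational points of $V$ that every $p_j$ maps into $\Cl(U_\sigma)$. For each member $\xi$ of a basis of $V_{\Z}$, lift $(p_j(\xi))_j$ first to $\Cl(U)^{\oplus m}$ and then to $\Cl(Z_0)$. Let $G$ be generated by these lifts, by a lift of $([D_7],\ldots,[D_7])$, and by $K_{Z_0}$.

Apply Proposition~\ref{prop:classes} to get $Z_1$. The points $z'_j$ are isolated singularities. We take a projective resolution of all the other singularities and keep the name $Z_1$. This does not change the local classes at the $z'_j$.

\subsection{Small modifications}\label{subsec:modifications}
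On each $\Spec\hO_{Z_1,z'_j}=\Spec R$, every Weil divisor $D$ on $Z_1$ is linearly equivalent to a toric divisor. So the algebra $\bigoplus_{l\geq0}\cO(lD)$ becomes a toric divisorial algebra after base change to $R$. By faithful flatness, it is finitely generated. Its relative $\Proj$ is a normal projective small modification of $Z_1$, which agrees with the corresponding toric modification over each $\Spec R$. In particular, the two have the same closed fibers and the same completed local rings along them. Whether a strict transform is Cartier or relatively ample can be checked on the toric side.

First take $D$ with all local classes equal to $[D_7]$. We obtain a projective Gorenstein fourfold $Y\to Z_1$ which is modeled on $Y_0\to U$ over each $z'_j$. Its singular locus consists of $m$ disjoint complete irreducible curves $\Gamma_1,\ldots,\Gamma_m$. Let $y_j\in\Gamma_j$ be the point corresponding to $\sigma$. By Section~\ref{subsec:completing}, taking local classes at the $y_j$ gives an isomorphism
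\[
\Cl(Y)/\Pic(Y)\simeq V_{\Z},
\]
under which the local class at $y_j$ is given by $p_j$.

Next take $D$ whose class lies in the interior of a chamber $C$, and apply the same argument over $Y$. The small modification
\[
Y_C=\Proj_Y\bigoplus_{l\geq0}\cO_Y(lD)
\]
is projective and $\Q$-factorial, and its nef cone over $Y$ is $C$. Hence it depends only on $C$. By Lemma~\ref{lem:chambers}, it has one singular point of type $\C^4/\{\pm1\}$ for each $j$ with $p_j(C)\subset\{a\leq0,\ b\leq0\}$, and it is smooth elsewhere. Moreover, a class $\xi\in V$ is numerically trivial on the fiber over $y_j$ if and only if $p_j(\xi)=0$.

\subsection{Making the canonical divisor ample}
Let
\[
Z\subset Y\times\PP^{n-3}
\]
be a general member of a sufficiently ample linear system. Then $Z$ is normal and Gorenstein, $K_Z$ is ample, and $Z\to Y$ is surjective. By Theorem~\ref{thm:RS},
\begin{equation}\label{eq:ClZ}
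\Cl(Z)=\Cl(Y)\oplus\Z.
\end{equation}

For each chamber $C$, let $Z_C\subset Y_C\times\PP^{n-3}$ be the inverse image of $Z$. It is a general member of a base point free linear system. Hence it is a normal variety and $Z_C\to Z$ is small. By \eqref{eq:ClZ}, it is $\Q$-factorial. By Bertini's theorem, $Z_C$ is smooth at the points lying over the smooth locus of $Y_C$. For each singular point $y\in Y_C$, it meets $\{y\}\times\PP^{n-3}$ transversally in a nonempty set. This gives the description of singularities in (ii). In particular, $Z_C$ is terminal. Since $K_Z$ is Cartier and $Z_C\to Z$ is small, $Z$ is terminal and $Z_C$ is a minimal model of $Z$.

The fibers of $Z_C\to Z$ are exactly the fibers of $Y_C\to Y$. Together with \eqref{eq:ClZ}, this shows that $V(Z)=V$ and $\Nef(Z_C/Z)=C$. Every minimal model of $Z$ is small over $Z$, so it is the relative $\Proj$ of any of its relatively ample divisors. Its relative ample cone is open and hence meets the interior of a chamber. Thus it is one of the $Z_C$. This proves (i) and (ii).

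We turn to (iii). The set $\Omega$ is open and meets no singular chamber, so $\Omega\subset\Sm(Z)$. Suppose that $\xi\notin\Omega$, say $a_j(\xi)\leq0$ and $b_j(\xi)\leq0$. The open set $\{a_j<0,\ b_j<0\}$ is nonempty by Definition~\ref{def:system}, and $\xi$ lies in its closure. This open set meets no smooth chamber. Hence $\xi\notin\Sm(Z)$. Since $\bSm(Z)$ is the closure of its interior, (iii) follows.

Finally, the singular locus of $Z$ is the disjoint union of the sets
\[
\Lambda_j=Z\cap(\Gamma_j\times\PP^{n-3}).
\]
Each $\Lambda_j$ is an ample divisor on a projective variety of dimension $n-2\geq2$, so it is connected. If $p_j(\xi)=0$, then a divisor of class $\xi$ is Cartier near $\Lambda_j$ by Section~\ref{subsec:completing}. Conversely, if the divisor is $\Q$-Cartier near $\Lambda_j$, its strict transform is numerically trivial on the fibers over $\Lambda_j$. Then $p_j(\xi)=0$ by Section~\ref{subsec:modifications}. This proves (iv) and completes the proof of Proposition~\ref{prop:realization}.

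\begin{remark}\label{rem:global}
The four smooth cones of $\Phi$ are consecutive. So at each point $y_j$, the smooth local models are connected by smooth flops, as observed in \cite[Section~4.1]{FS}. Any disconnectedness of $\Sm(Z)$ in our examples is due to the relations among classes at different points.
\end{remark}

\section{Two systems of inequalities}\label{sec:systems}
In this section, we choose the systems for Theorems~\ref{thm:universal} and~\ref{thm:isolated}.

\subsection{The system of a simplicial complex}\label{subsec:complex}
Let $\{1,\ldots,d\}$ be the vertex set of $K$. Let $\mathcal N$ be the set of nonempty subsets of the vertex set that are not faces. Each $F\in\mathcal N$ has at least two elements. We take coordinates $x_1,\ldots,x_d$ and $s_{F,i}$ for $i\in F\in\mathcal N$, and define
\[
V=\Bigl\{(x,s)\Bigm|\sum_{i\in F}s_{F,i}=0\text{ for all }F\in\mathcal N\Bigr\},
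\qquad \tau=x_1+\cdots+x_d.
\]
The system consists of the inequalities
\begin{equation}\label{eq:bounds}
\tau+x_i>0,\qquad \tau+s_{F,i}>0,
\end{equation}
and the alternatives
\begin{equation}\label{eq:alternatives}
-x_i>0\quad\text{or}\quad s_{F,i}>0\qquad(i\in F\in\mathcal N).
\end{equation}
The forms in \eqref{eq:bounds} span $V^*$, and the two forms in each alternative are independent. So Definition~\ref{def:system} is satisfied.

\begin{lemma}\label{lem:homotopy}
For this system, $\tau$ is positive on $\overline\Omega\setminus\{0\}$. Both $\Omega$ and $\overline\Omega\setminus\{0\}$ are homotopy equivalent to $K$.
\end{lemma}

\begin{proof}
On $\overline\Omega$ we have $(d+1)\tau=\sum_i(\tau+x_i)\geq0$. If $\tau=0$, then the $x_i$ are nonnegative with sum zero, and the same holds for the $s_{F,i}$ with $F$ fixed. This proves the first assertion. From now on, we work in the slice $\tau=1$.

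For a nonempty face $I$ of $K$, let $C_I$ be the open convex set defined by \eqref{eq:bounds} and
\[
x_i<0\quad(i\notin I),\qquad
s_{F,i}>0\quad(F\in\mathcal N,\ i\in F\cap I).
\]
It contains a point $(x^I,s^I)$ with $x^I_i>0$ for all $i\in I$. Indeed, we take the coordinates $x_i$ outside $I$ negative and close to zero, and the required $s_{F,i}$ positive and close to zero. The equation $\sum_{i\in F}s_{F,i}=0$ can then be met because $F\not\subset I$. In particular, $\overline{C_I}$ is defined by the corresponding weak inequalities.

Clearly $C_I\subset\Omega$. Conversely, let $(x,s)\in\Omega$ and put $I=\{i\mid x_i\geq0\}$. This set is nonempty. If it belonged to $\mathcal N$, then \eqref{eq:alternatives} would make all $s_{I,i}$ positive, although their sum is zero. Thus $I$ is a face and $(x,s)\in C_I$. We conclude that
\[
\Omega=\bigcup_IC_I,\qquad\overline\Omega=\bigcup_I\overline{C_I}.
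\]

Cover $\Omega$ by the open sets $\Omega\cap\{x_i>0\}$. For a nonempty set $I$ of vertices, let $O_I$ be the intersection of those with $i\in I$. A point of $O_I$ can lie in $C_J$ only if $J\supset I$. Hence $O_I$ is nonempty exactly when $I$ is a face.

In that case, move $x$ linearly to $x^I$ and keep $s$ fixed. This homotopy preserves $O_I\cap C_J$ for every face $J\supset I$. It therefore retracts $O_I$ onto the fiber of $\Omega$ over $x^I$. The conditions on $s$ become stronger as $J$ grows, so this fiber equals the fiber of $C_I$, which is convex. Thus $O_I$ is contractible. The nerve theorem \cite[Corollary~4G.3]{Hatcher} gives $\Omega\simeq K$. The same argument, with each $C_J$ replaced by its closure, applies to $\overline\Omega$.
\end{proof}

\subsection{A system with isolated smooth chambers}\label{subsec:isolated}
Let $V=\R^r$, with coordinates $\tau,x,z_1,\ldots,z_{r-2}$. We impose the inequalities
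\begin{equation}\label{eq:box}
x>0,\qquad(2k-1)\tau-x>0,\qquad\tau+z_l>0,\qquad\tau-z_l>0,
\end{equation}
and the alternatives
\begin{equation}\label{eq:gaps}
(2i-1)\tau-x>0\quad\text{or}\quad x-2i\tau>0\qquad(1\leq i\leq k-1).
\end{equation}

\begin{lemma}\label{lem:isolated}
For this system, $\overline\Omega$ is the union of exactly $k$ chambers. Any two of them meet only at the origin.
\end{lemma}

\begin{proof}
The solution set is the union of the open convex cones
\[
\{(2i-2)\tau<x<(2i-1)\tau,\ |z_l|<\tau\text{ for all }l\}\qquad(1\leq i\leq k).
\]
Their closures meet only at the origin. The rays of $\Phi$ lie on the lines $a=0$, $b=0$ and $a\pm b=0$. On each of our cones, the two forms of an alternative \eqref{eq:gaps} have constant and opposite signs, and their sum $-\tau$ is negative. The forms in \eqref{eq:box} are positive there. Hence no wall meets any of these cones, and each closure is a single chamber.
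\end{proof}

\section{Abstract isomorphisms and the proofs}\label{sec:marking}
So far, minimal models have been compared over $Z$. We now arrange that this is the same as comparing them abstractly.

\begin{lemma}\label{lem:marking}
Suppose that a system has nonempty solution set $\Omega$, and that the members of a rational basis $\ell_1,\ldots,\ell_r$ of $V^*$ are positive on $\Omega$. Then we can enlarge the system, without changing $\Omega$ or the smooth chambers, so that distinct minimal models of the variety $Z$ in Proposition~\ref{prop:realization} are nonisomorphic.
\end{lemma}

\begin{proof}
Let $m$ be the number of pairs in the given system. For each $i$, add $i(m+1)$ copies of the pair $(\ell_i,2\ell_i)$. The new walls do not meet $\Omega$. In the new list of kernels, $\ker\ell_i$ occurs between $i(m+1)$ and $i(m+1)+m$ times. Every other subspace occurs at most $m$ times.

The group $\Aut(Z)$ is finite because $Z$ is of general type. It acts on $V$ by pulling back Weil divisors, and it permutes the components of $\Sing Z$. By Proposition~\ref{prop:realization}~(iv), it preserves the list of kernels with its multiplicities. So an automorphism multiplies each $\ell_i$ by a real root of unity. This factor is positive because $\Sm(Z)=\Omega$ is preserved. Hence $\Aut(Z)$ acts trivially on $V$.

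An abstract isomorphism between minimal models induces an automorphism of the canonical model $Z$, which carries one relative nef cone to the other. The two cones are therefore equal, and so are the models.
\end{proof}

Both systems of Section~\ref{sec:systems} satisfy the hypothesis, with a basis chosen from \eqref{eq:bounds} or \eqref{eq:box}.

We need one more observation. Let $X$ be a minimal model of $Z$ and let $X\to P\leftarrow X^+$ be $K$-trivial birational morphisms, with $P$ normal and projective and $X^+$ smooth and projective. Since $K_X$ is the pullback of the ample divisor $K_Z$, the morphism $X\to Z$ factors through $P$. By the negativity lemma, $X^+\to Z$ is crepant, so $X^+$ is a minimal model of $Z$. If $P\to Z$ is not an isomorphism, an ample divisor on $P$ has nonzero class in $V(Z)$. Therefore
\begin{equation}\label{eq:meeting}
P=Z\qquad\text{or}\qquad\Nef(X/Z)\cap\Nef(X^+/Z)\neq\{0\}.
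\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Apply Proposition~\ref{prop:realization} to the system of Section~\ref{subsec:complex}, enlarged as in Lemma~\ref{lem:marking}. This gives (iii), and Lemma~\ref{lem:homotopy} gives (i).

Suppose that the ample cones of two smooth models lie in the same component of $\Sm(Z)$. A general path between them in $\Sm(Z)$ avoids all cones of codimension at least two. It therefore passes through a sequence of smooth chambers with common facets, and each crossing is an elementary flop.

For the converse, note that $\Sm(Z)$ is dense in $\bSm(Z)\setminus\{0\}$ and that the two sets have the same finite number of components. So their components correspond bijectively. Consider a flop $X\to P\leftarrow X^+$ between smooth models. If $P=Z$, then $\bSm(Z)$ contains a nonzero class together with its negative. This is impossible, since $\tau$ is positive on $\bSm(Z)\setminus\{0\}$. By \eqref{eq:meeting}, $X$ and $X^+$ belong to the same component. This proves (ii).
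\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
Use the system of Section~\ref{subsec:isolated}, enlarged as in Lemma~\ref{lem:marking}. By Lemma~\ref{lem:isolated}, there are exactly $k$ smooth minimal models, and $\rho(X_i/Z)=\dim V=r$. They are pairwise nonisomorphic. Hence, in a diagram $X_i\to P\leftarrow X_j$, the induced morphism from $X_j$ to $Z$ gives the $j$th model. The two relative nef cones meet only at the origin, so \eqref{eq:meeting} gives $P=Z$.
\end{proof}

\begin{remark}\label{rem:loops}
A general loop in $\Sm(Z)$ is a closed chain of elementary flops through smooth models. A general homotopy avoids the cones of codimension at least three. Thus $\pi_1(\Sm(Z))$ is the group of such chains modulo backtracking and modulo the polygons around those cones of codimension two that are surrounded by smooth chambers. In dimension three this group is trivial. By Theorem~\ref{thm:universal}, there is a fourfold for which it has unsolvable word problem.
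\end{remark}

\section{Calabi--Yau manifolds without smooth flops}\label{sec:cy}
In this section, we prove Theorem~\ref{thm:cy} by writing down a Cox ring. Write $n=2q-3$, where $q\geq4$.

\subsection{The ring}
Let $S$ be the polynomial ring in $3q-1$ variables with the following $\Z^2$-grading:
\[
\begin{array}{|c|c|c|c|c|}\hline
x_1,\ldots,x_q&u&w_1,\ldots,w_{q-3}&v&y_1,\ldots,y_q\\\hline
(1,0)&(2,1)&(1,1)&(1,2)&(0,1)\\\hline
\end{array}
\]
The grading defines an action of $T=(\C^*)^2$. Let $F=(F_1,\ldots,F_q)$ consist of general elements of $S_{(2,2)}$. Then
\begin{equation}\label{eq:cy}
F=u\,My+v\,M'x+Q,
\end{equation}
where $M,M'$ are invertible matrices and the entries of $Q$ are quadratic forms in the $w_l$ and the products $x_iy_j$. Put
\[
R=S/(F_1,\ldots,F_q),\qquad W=\Spec R.
\]
Let $A_x$ and $A_y$ be the coordinate subspaces on which only the $x_i$, respectively only the $y_i$, may be nonzero.

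\begin{lemma}\label{lem:factorial}
The scheme $W$ is a normal complete intersection variety of dimension $2q-1$, and $\Sing W\subset A_x\cup A_y$. The ring $R$ is factorial, and the variables are pairwise nonassociate primes in it.
\end{lemma}

\begin{proof}
The base locus of $S_{(2,2)}$ is
\[
\{w=v=y=0\}\cup\{w=u=x=0\}\cup\{w=x=y=0\}.
\]
It has dimension $q+1$. Outside it, $W$ is smooth of dimension $2q-1$ by Bertini's theorem. On the base locus, $dQ=0$, so that
\[
\partial F/\partial y=uM,\qquad\partial F/\partial x=vM'.
\]
Hence $\Sing W\subset A_x\cup A_y$, which has codimension $q-1\geq3$ in $W$. Thus $W$ is a normal complete intersection. It is a cone, so it is connected and therefore irreducible.

On each coordinate hyperplane, the monomials $x_ix_jy_ky_l$ already define a map whose image has dimension at least $2q-3>q$. By Bertini's theorem, the section of $W$ by this hyperplane is irreducible and reduced outside the base locus. The section is a complete intersection of dimension $2q-2>q+1$, so it is integral. Hence the variables are prime. They are nonassociate because there are no relations in their degrees.

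By Nagata's criterion, it remains to show that the open subset $W^\circ$ where all variables are nonzero has trivial class group. We have $W^\circ\simeq(W^\circ/T)\times T$. The ratios of the monomials in $S_{(2,2)}$ generate the character lattice of $(\C^*)^{3q-1}/T$. So $W^\circ/T$ is the torus part of a general intersection of $q$ members of an ample base point free linear system on a normal projective toric variety. This intersection has dimension $n\geq5$. By repeated use of Theorem~\ref{thm:RS}, its class group is generated by divisors outside the torus. Thus $\Cl(W^\circ)=0$.
\end{proof}

\subsection{The minimal models}
Let $W^+\subset W$ be the open subset where $x\neq0$ and $(u,w,v,y)\neq0$. It is the semistable locus for every character in the interior of $\langle(1,0),(2,1)\rangle$. By Lemma~\ref{lem:factorial}, it is smooth and its complement has codimension at least two.

At every point of $W^+$, one of $u,w_l,y_j$ is nonzero. Otherwise $v\neq0$, and \eqref{eq:cy} would give $F=vM'x\neq0$. The degree of such a variable forms a basis of $\Z^2$ together with $(1,0)$. So $T$ acts freely on $W^+$, and
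\[
X=W^+/T
\]
is a smooth projective $n$-fold. By Lemma~\ref{lem:factorial}, $\Pic(X)=\Z^2$ and the Cox ring of $X$ is $R$. The degrees of the variables add up to $(2q,2q)$, and so do the degrees of the equations. Hence $K_X\sim0$. Exchanging $(x,u)$ with $(y,v)$ gives a second smooth projective variety $X'$ with $K_{X'}\sim0$, isomorphic to $X$ in codimension one.

\begin{lemma}\label{lem:cy-models}
The only smooth minimal models in the birational class of $X$ are $X$ and $X'$, with their given birational identification. We have
\[
\Nef(X)=\langle(1,0),(2,1)\rangle,\qquad
\Nef(X')=\langle(1,2),(0,1)\rangle.
\]
Both $X$ and $X'$ are Calabi--Yau $n$-folds.
\end{lemma}

\begin{proof}
Every minimal model is isomorphic to $X$ in codimension one. It is therefore the quotient $X_\chi=\Proj\bigoplus_{l\geq0}R_{l\chi}$ for a general character $\chi$ in the positive quadrant \cite{HuKeel}. If $\chi$ lies in one of the two displayed cones, we get $X$ or $X'$.

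Suppose that $\chi$ lies between $(2,1)$ and $(1,2)$. The point with $u=v=1$ and all other coordinates zero is a smooth point of $W$, and it is $\chi$-stable. Its stabilizer has order three. Since $T$ acts freely in codimension one, the image of this point is a nontrivial quotient singularity of $X_\chi$. This proves the first two assertions.

The cone $W$ is contractible. It is a complete intersection whose singular locus has codimension at least three. By purity for complete intersections and for regular schemes \cite[Expos\'e~X, Th\'eor\`eme~3.4]{SGA2}, $W^+$ has no nontrivial connected finite \'etale cover. Since $T$ is connected, neither has $X$. By the decomposition theorem \cite{Beauville}, $X$ is a product of Calabi--Yau and irreducible symplectic manifolds. On a nontrivial product of Picard number two, every effective divisor is nef. This fails for $X$, so there is one factor. As $n$ is odd, $X$ is Calabi--Yau. The same argument applies to $X'$.
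\end{proof}

\subsection{The two models are not isomorphic}

\begin{lemma}\label{lem:cy-distinct}
For general $F$, we have $X\not\simeq X'$.
\end{lemma}

\begin{proof}
An isomorphism induces an automorphism of the Cox ring $R$. Its action on $\Z^2$ preserves the positive quadrant and carries one nef cone to the other, so it exchanges the two coordinates. Since $S\to R$ is bijective in the degrees of the variables, the automorphism lifts to $S$.

Let $\mathcal H$ be the variety of automorphisms of $S$ that exchange the two gradings. It suffices to show that a general $q$-dimensional subspace of $S_{(2,2)}$ is invariant under no $h\in\mathcal H$. Put $s=q(q+1)/2$. Counting the possible images of the variables, we get
\begin{align*}
\dim\mathcal H&\leq 2q^2+(q-3)(q-3+q^2)+2\bigl(1+q(q-3)+qs\bigr)\\
&=2q^3+3q^2-12q+11.
\end{align*}

Fix $h\in\mathcal H$. It preserves the subspace $S_{(2,0)}\otimes S_{(0,2)}$ of $S_{(2,2)}$. Choose a basis $e_1,\ldots,e_s$ of $S_{(2,0)}$ in which $h^2$ is upper triangular, and put $f_i=h(e_i)$. Filter the tensor product by $i+j$. On the associated graded space, $h$ sends $e_i\otimes f_j$ to a nonzero multiple of $e_j\otimes f_i$. Therefore, for every $\lambda\in\C$, the rank of $h-\lambda$ on $S_{(2,2)}$ is at least $\binom s2$.

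Put $N=\dim S_{(2,2)}$. An $h$-invariant subspace has a complete $h$-invariant flag. Each member of such a flag is obtained from the preceding one by adding an eigenline in the quotient, and this choice depends on at most $N-\binom s2-1$ parameters. So the $h$-invariant subspaces have codimension at least
\[
q(N-q)-q\Bigl(N-\binom s2-1\Bigr)=q\Bigl(\binom s2-q+1\Bigr)
\]
in the Grassmannian. Since $s\geq5q/2$, this number exceeds $\dim\mathcal H$ by at least
\[
\tfrac98q^3-\tfrac{21}4q^2+13q-11.
\]
The last expression equals $29$ for $q=4$ and is positive for all $q\geq5$. Hence the subspaces invariant under some $h$ are not dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cy}]
By Lemmas~\ref{lem:cy-models} and~\ref{lem:cy-distinct}, only the assertion about flops remains. Suppose that $X\to P\leftarrow X^+$ is a flop with $X^+$ smooth. Then $X\dashrightarrow X^+$ is the given map to $X'$. The pullback of an ample divisor on $P$ is a nonzero class in $\Nef(X)\cap\Nef(X')$. This contradicts Lemma~\ref{lem:cy-models}. The same argument excludes a smooth flop of $X'$.
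\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Bea83]{Beauville}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BN15]{BN}
J.~Brevik and S.~Nollet, \emph{Srinivas' question for rational double points}, Michigan Math. J. \textbf{64} (2015), 155--168.

\bibitem[CLS11]{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, 2011.

\bibitem[Fuj04]{Fujino2004}
O.~Fujino, \emph{$F$-equivalence}, handwritten notes for the Kusatsu Algebraic Geometry Seminar, 2004.

\bibitem[FS26]{FS}
O.~Fujino and H.~Sato, \emph{Smooth minimal fourfolds not connected by smooth elementary flops}, arXiv:2611.24292.

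\bibitem[Gro68]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

\bibitem[Hat02]{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HK00]{HuKeel}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Jou83]{Jouanolou}
J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics, vol.~42, Birkh\"auser, 1983.

\bibitem[Kaw08]{Kawamata}
Y.~Kawamata, \emph{Flops connect minimal models}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 419--423.

\bibitem[Kol89]{Kollar}
J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[LLW10]{LLW}
Y.-P. Lee, H.-W. Lin, and C.-L. Wang, \emph{Flops, motives, and invariance of quantum rings}, Ann. of Math. (2) \textbf{172} (2010), 243--290.

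\bibitem[Mat95]{Matsuki}
K.~Matsuki, \emph{Weyl groups and birational transformations among minimal models}, Mem. Amer. Math. Soc. \textbf{116} (1995), no.~557.

\bibitem[Nam06]{Namikawa}
Y.~Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. \textbf{599} (2006), 97--110.

\bibitem[PvS93]{PvS}
A.~J. Parameswaran and D.~van Straten, \emph{Algebraizations with minimal class group}, Internat. J. Math. \textbf{4} (1993), 989--996.

\bibitem[RZ26]{RZ}
M.~Rampazzo and N.~Zhang, \emph{A classification of simple $K$-equivalences by roof type}, arXiv:2612.40882.

\bibitem[RS06]{RS}
G.~V. Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.

\bibitem[Tou72]{Tougeron}
J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~71, Springer, 1972.

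\bibitem[Vak06]{Vakil}
R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}
\end{document}
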